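\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\g}{\mathfrak g}
\newcommand{\tg}{\widetilde{\mathfrak g}}
\newcommand{\hg}{\widehat{\mathfrak g}}
\newcommand{\h}{\mathfrak h}
\newcommand{\n}{\mathfrak n}
\newcommand{\s}{\mathfrak s}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\newcommand{\fc}{\mathfrak c}
\newcommand{\fl}{\mathfrak l}
\newcommand{\fp}{\mathfrak p}
\newcommand{\fq}{\mathfrak q}
\newcommand{\fu}{\mathfrak u}
\newcommand{\ii}{\mathfrak i}
\newcommand{\tV}{\widetilde V}
\newcommand{\hV}{\widehat V}
\newcommand{\cox}{\mathsf h}
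\DeclareMathOperator{\Wh}{Wh}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\hgt}{ht}

\begin{document}

\title{Whittaker modules for arbitrary Kac-Moody algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify the simple non-degenerate Whittaker modules over every Kac-Moody algebra and over its derived algebra, at every level. The universal Whittaker module is shown to be free over its endomorphism algebra, which is an explicit polynomial algebra, and its submodules correspond to the ideals of that algebra. The result covers the exceptional and twisted affine algebras and all algebras of indefinite type. Symmetrizability is not assumed. For an indecomposable non-symmetrizable Cartan matrix the universal module is always simple, and to prove this we show that the simple integrable highest weight modules are unitarizable. For all affine algebras we also classify the simple degenerate Whittaker modules of noncritical level.
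\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A Whittaker module over a Lie algebra with a triangular decomposition is a module generated by an eigenvector of the positive part. For a finite-dimensional semisimple Lie algebra and a non-degenerate character, Kostant \cite{Ko3} proved that such modules correspond to the ideals of the center of the enveloping algebra. Degenerate characters were treated by McDowell \cite{Mc} and by Mili\v ci\'c and Soergel \cite{MS}.

Adamovi\'c, L\"u and Zhao \cite{ALZ} solved the corresponding problem for $A_1^{(1)}$. They showed that the universal non-degenerate Whittaker module over $\widehat{\mathfrak{sl}_2}$ is simple at noncritical level, and that its simple quotients at the critical level arise by specializing the Segal-Sugawara operators. Their classification was extended to type $A_N^{(1)}$ by Chen, Ge, Li and Wang \cite{CGLW}, and to types $B_N^{(1)}$, $C_N^{(1)}$, $D_N^{(1)}$ by Ge and Li \cite{GL}. These proofs rest on special bases of the universal module modelled on Sugawara operators. To our knowledge, the exceptional affine, twisted affine and indefinite types have remained open.

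In this paper we solve the non-degenerate problem for all Kac-Moody algebras. Let $A$ be a generalized Cartan matrix, $\tg=\g(A)$ its Kac-Moody algebra in the sense of \cite{K}, $\hg=[\tg,\tg]$, and $\fc$ their common center. We call $\kappa\in\fc^*$ a \emph{level}, and we call it \emph{critical} if $\kappa=-\rho|_{\fc}$. In particular, if $\det A\neq0$, the only level is critical. A character $\eta$ of $\n_+$ is \emph{non-degenerate} if $\eta(e_i)\ne0$ for all $i$. Let $\tV(\eta,\kappa)$ and $\hV(\eta,\kappa)$ be the universal Whittaker modules over $\tg$ and $\hg$, and let $\widetilde Z$ and $\widehat Z$ be their endomorphism algebras. The Casimir operator $\Omega$ and the Segal-Sugawara operators $S_j[n]$ are recalled in Section \ref{prelim}.

\begin{theorem}\label{main}
Let $A$ be indecomposable and not of finite type, and let $\eta$ be non-degenerate.
\begin{itemize}
\item[(i)] If $A$ is not symmetrizable, then $\widehat Z=\widetilde Z=\C$. Both $\hV(\eta,\kappa)$ and $\tV(\eta,\kappa)$ are simple, for every $\kappa$.
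\item[(ii)] If $A$ is symmetrizable and $\kappa$ is noncritical, then $\widehat Z=\C$ and $\widetilde Z=\C[\Omega]$. The module $\hV(\eta,\kappa)$ is simple.
\item[(iii)] If $A$ is symmetrizable of indefinite type and $\kappa$ is critical, then $\widehat Z=\C[\Omega]$ and $\widetilde Z=\C[\Omega]$.
\item[(iv)] If $A$ is affine of type $X_\ell^{(r)}$ and $\kappa$ is critical, then
$$\widehat Z=\C\big[\,S_j[n]\ \big|\ 1\le j\le \ell,\ n\le0,\ n\equiv\epsilon_j \bmod r\,\big],$$
and the functor $\Ind_{\hg}^{\tg}$ gives an isomorphism $\widehat Z\cong\widetilde Z$.
\end{itemize}
In all cases the listed generators are algebraically independent. Each universal module $V$ is free over its endomorphism algebra $Z$, and $\ii\mapsto\ii V$ is a bijection from the ideals of $Z$ to the submodules of $V$.

The quotients of $V$ obtained by assigning complex values to the generators of $Z$ are simple and pairwise non-isomorphic. They exhaust the simple Whittaker modules of type $\eta$ and level $\kappa$.
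\end{theorem}

Decomposable matrices reduce to this theorem and Kostant's; see Remark \ref{decomp}. For affine algebras we also obtain results on degenerate characters.

\begin{theorem}\label{second}
Let $A$ be affine, and let $J=\{i\mid\eta(e_i)\neq0\}$ be a proper subset of the index set $I$.
\begin{itemize}
\item[(a)] If $\kappa$ is critical and $J=I\setminus\{0\}$, with $0$ the vertex specified in Section \ref{affine}, then all assertions of Theorem \ref{main} about $\hV(\eta,\kappa)$ remain true.
\item[(b)] If $\kappa$ is noncritical, the simple Whittaker $\tg$-modules of type $\eta$ and level $\kappa$ are the modules $L(\eta,\lambda)$ of Section \ref{degenerate} with $\lambda|_\fc=\kappa$. They are parametrized by the orbits $W_J\cdot\lambda$. Those with $(\lambda+2\rho|\lambda)=0$ restrict to a complete irredundant list for $\hg$.
\end{itemize}
\end{theorem}

The other degenerate cases, at the critical level and in indefinite type, are not treated here.

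We use two tools, both adapted from the finite-dimensional theory \cite{Ko3}. The first is the Kazhdan filtration. It reduces the theorem to finding endomorphisms whose symbols have prescribed linear terms (Proposition \ref{criterion}). The second is the Harish-Chandra projection, which embeds the Whittaker vectors into the invariants of the Weyl group whenever generic Verma modules are simple. In the non-symmetrizable case there is no Casimir operator with which to check this simplicity. We deduce it from a unitarity theorem, proved by folding an infinite tree (Theorem \ref{unitary}).

\section{Preliminaries}\label{prelim}

\subsection{Kac-Moody algebras}

Let $A=(a_{ij})_{i,j\in I}$ be indecomposable. The algebra $\tg=\n_-\oplus\h\oplus\n_+$ has Chevalley generators $e_i,f_i$, simple coroots $h_i$, and simple roots $\alpha_j$ with $\alpha_j(h_i)=a_{ij}$. By definition, no nonzero ideal of $\tg$ meets $\h$ trivially. We have $\hg=\n_-\oplus\h'\oplus\n_+$ with $\h'=\sum\C h_i$, and $\fc=\bigcap\ker\alpha_i\subset\h'$.

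Fix $\rho\in\h^*$ with $\rho(h_i)=1$. The Weyl group $W=\langle s_i\rangle$ has the dot action $g\cdot\lambda=g(\lambda+\rho)-\rho$. We write $M(\lambda)$ for the Verma module, $L(\lambda)$ for its simple quotient, and $v_\lambda$ for their highest weight vectors. A module is \emph{unitarizable} if it has a positive definite Hermitian form for which the weight spaces are orthogonal and $e_i$ is adjoint to $f_i$.

We need the following facts from \cite[Lemma 1.5, Theorem 4.3, Lemma 4.6, Theorem 11.7]{K}.
\begin{itemize}
\item[(K1)] An element of $\n_-$ commuting with all $e_i$ is zero.
\item[(K2)] A non-symmetrizable $A$ is of indefinite type. If $A$ is of indefinite type, then so is $A^T$, and there is a vector $u$ of positive integers such that all entries of $Au$ are negative.
\item[(K3)] Let $A$ be symmetrizable. Then $L(\lambda)$ is unitarizable if all $\lambda(h_i)\in\Z_{\ge0}$. Moreover, $\tg$ has a Hermitian form, positive definite on $\n_-$, for which the root spaces are orthogonal and $\ad e_i$ is adjoint to $\ad f_i$.
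\end{itemize}

A module is \emph{restricted} if each vector is killed by almost all positive root spaces. Suppose that $A$ is symmetrizable. Let $(\cdot|\cdot)$ be a standard invariant form and $\nu:\h\to\h^*$ the associated isomorphism. On restricted $\tg$-modules the Casimir operator
$$\Omega=\omega+2\sum_{\alpha>0}\sum_k e_{-\alpha}^{(k)}e_\alpha^{(k)}$$
commutes with $\tg$. Here $e^{(k)}_{\pm\alpha}$ are dual bases of the root spaces, and $\omega\in S(\h)$ is the function $\omega(\lambda)=(\lambda+2\rho|\lambda)$. The annihilator of $\h'$ in $\h^*$ is $\nu(\fc)$, and
\begin{equation}\label{shift}
\omega(\lambda+\nu(c))=\omega(\lambda)+2(\lambda+\rho)(c)\qquad(c\in\fc).
\end{equation}

\subsection{Affine algebras and Segal-Sugawara operators}\label{affine}

Let $A$ be of type $X_\ell^{(r)}$. Let $\s$ be the simple Lie algebra of type $X_\ell$ with its normalized invariant form. Let $\sigma$ be a diagram automorphism of order $r$, with eigenspaces $\s_{\bar n}$, $\bar n\in\Z/r\Z$. By \cite[Theorems 7.4 and 8.3]{K},
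$$\hg=\bigoplus_{n\in\Z}\s_{\bar n}t^n\oplus\C K,\qquad [xt^m,yt^n]=[x,y]t^{m+n}+\tfrac mr\delta_{m+n,0}(x|y)K,$$
and $\tg=\hg\oplus\C d$ with $[d,xt^n]=nxt^n$. The critical level is $K=-h^\vee$, where $h^\vee$ is the dual Coxeter number of $\s$.

One vertex, which we label $0$, has $e_0=E_0t$ and $f_0=F_0t^{-1}$. (It is the vertex $0$ of \cite{K}, except in type $A_{2l}^{(2)}$, where it is the vertex $l$.) The other $e_i,f_i$ are nonzero multiples of the $\sigma$-orbit sums of the Chevalley generators of $\s$. Grade $\s$ by height, and put $\cox=1+\hgt F_0$. The grading $\deg xt^n=\hgt x+n\cox$ of $\s[t,t^{-1}]$ induces the principal grading of $\hg$, in which $\deg e_i=1=-\deg f_i$.

Choose homogeneous generators $P_1,\dots,P_\ell$ of $S(\s)^\s$ that are $\sigma$-eigenvectors. Let $\Delta_j$ be the degree of $P_j$ and $\epsilon_j\in\Z/r\Z$ its $\sigma$-class. We regard the $P_j$ as functions on $\s$.

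Let $\mathcal V$ be the universal affine vertex algebra of $\s$ at level $-h^\vee$. The Feigin-Frenkel theorem \cite{FF,F} provides vectors $S_j\in\mathcal V$ of conformal weight $\Delta_j$ with two properties. First, $x_{(i)}S_j=0$ for $x\in\s$ and $i\geq0$. Second, the PBW symbol of $S_j$ is obtained from $P_j$ by substituting $x_{(-1)}$ for $x$. After projecting to an eigenspace, we may assume that $S_j$ has $\sigma$-class $\epsilon_j$.

Every restricted $\hg$-module of critical level is a $\sigma$-twisted $\mathcal V$-module \cite{Li}. For $v\in\mathcal V$ of conformal weight $\Delta$ and class $\epsilon$, write
$$Y(v,z)=\sum_{n\equiv\epsilon}v[n]z^{-n/r-\Delta}.$$
Thus $x[n]=xt^n$ for $x\in\s_{\bar n}$, and $\mathbf 1[n]=\delta_{n,0}$. For $x\in\s_{\bar m}$ and $k\ge1$, the twisted Jacobi identity gives
\begin{multline}\label{borcherds}
\sum_{i\ge0}\binom{m/r}{i}(x_{(i-k)}v)[n]
=\sum_{i\ge0}(-1)^i\binom{-k}{i}\Big(x[m-r(k+i)]\,v[n-m+r(k+i)]\\
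-(-1)^k\,v[n-m-ri]\,x[m+ri]\Big).
\end{multline}

A \emph{monomial of length $p$} is a vector $x^1_{(-k_1)}\cdots x^p_{(-k_p)}\mathbf 1$ with all $k_l\ge1$ and all $x^l$ homogeneous for $\sigma$ and for height. Suppose that $x_{(-k)}v$ is such a monomial. On the left of \eqref{borcherds}, the terms with $0<i<k$ involve monomials of the same length with smaller $k_1$. The terms with $i\ge k$ involve shorter monomials. All have the same total height. So \eqref{borcherds} determines all modes by induction on $(p,k_1)$.

This induction shows that $v[n]$ commutes with homomorphisms of restricted $\hg$-modules, and that $[d,v[n]]=nv[n]$ on restricted $\tg$-modules. By the commutator formula, the operators $S_j[n]$ commute with $\hg$. Hence they also commute with each other.

\section{Whittaker modules}\label{general}

\subsection{Definitions and the Kazhdan filtration}

Let $\g$ be $\tg$ or $\hg$, with principal grading $\g=\bigoplus_j\g_j$. Let $\eta:\n_+\to\C$ be any character. We extend it by zero to $\g_{\le0}$, so that it vanishes on $\g_j$ for $j\neq1$. The space of Whittaker vectors of a module $N$ is
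$$\Wh(N)=\{v\in N\mid xv=\eta(x)v\text{ for all }x\in\n_+\}.$$
The universal Whittaker module is
$$V=U(\g)\otimes_{U(\n_+\oplus\fc)}\C w,$$
where $\n_+$ acts on $w$ by $\eta$ and $\fc$ acts by $\kappa$. We denote it by $\tV=\tV(\eta,\kappa)$ or $\hV=\hV(\eta,\kappa)$ according to $\g$. Note that $\hV\subset\tV=\Ind_{\hg}^{\tg}\hV$. By Dixmier's form of Schur's lemma, the endomorphisms of a simple $\g$-module are scalars. So every simple Whittaker module of type $\eta$ is a quotient of $V$ for some $\kappa$.

Put $\fb=\g_{\le0}/\fc$ and $R=S(\fb)$. Grade $R$ by giving the image of $\g_j$ degree $1-j$. The components $R_m$ are finite-dimensional, and $R_0=\C$. Let $V_{\le m}$ be the span of the vectors $y_1\cdots y_pw$ with $y_l\in\g_{j_l}$, $j_l\le0$ and $\sum(1-j_l)\le m$. By the PBW theorem, $\operatorname{gr}V=R$. For $y\in\g_j$, let $\bar y\in R$ be the image of $y$ in $\fb$ if $j\le0$, and the scalar $\eta(y)$ if $j\ge1$.

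\begin{lemma}\label{filt}
\begin{itemize}
\item[(a)] An element $y\in\g_j$ maps $V_{\le m}$ into $V_{\le m+1-j}$ and induces multiplication by $\bar y$ on $R$.
\item[(b)] If $x\in\g_j$ with $j\ge1$, then $x-\eta(x)$ maps $V_{\le m}$ into $V_{\le m-j}$. It induces the derivation $D_x$ of $R$ given by $D_x\bar y=\overline{[x,y]}$ for homogeneous $y\in\g_{\le0}$.
\item[(c)] Any quotient of a direct sum of copies of $V$ is restricted, and each of its nonzero submodules contains a nonzero Whittaker vector.
\end{itemize}
\end{lemma}

\begin{proof}
Part (a) is clear for $j\le0$. For $j\geq1$ it follows from (b) with the same $m$. Part (b) follows by induction on $m$ from
$$(x-\eta(x))yv=y(x-\eta(x))v+[x,y]v.$$
By (b), $V_{\le m}$ is killed by $\g_j$ for $j>m$, and by every product of $m+1$ operators $x-\eta(x)$. Given $v\neq0$ in a module as in (c), apply a longest such product that does not kill $v$. The result is a Whittaker vector.
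\end{proof}

\begin{definition}
A commutative subalgebra $Z\subset\End_\g V$ \emph{controls} $V$ if $V$ is a free $Z$-module with a basis containing $w$, and $\Wh(V\otimes_ZM)=w\otimes M$ for every $Z$-module $M$.
\end{definition}

In particular, $\C$ controls $V$ if and only if $\Wh(V)=\C w$.

\begin{proposition}\label{control}
If $Z$ controls $V$, then $Z=\End_\g V$, and $\ii\mapsto\ii V$ is a bijection from the ideals of $Z$ to the submodules of $V$. The modules $V/\ii V$ are pairwise non-isomorphic.
\end{proposition}

\begin{proof}
The first claim holds because $\Wh(V)=Zw$. The map $\ii\mapsto\ii V$ is injective by freeness.

For a submodule $N$, consider the ideal $\ii=\{z\mid zV\subset N\}=\{z\mid zw\in N\}$. The submodule $N/\ii V$ of $V\otimes_ZZ/\ii$ contains no nonzero Whittaker vector. So $N=\ii V$ by Lemma \ref{filt}(c).

An isomorphism $V/\ii V\to V/\ii'V$ sends the class of $w$ to the class of some $zw$. The map $V\to V/\ii'V$ induced by $z$ then has kernel $\ii V$, and it kills $\ii'V$. Hence $\ii'\subset\ii$, and equality follows by symmetry.
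\end{proof}

The maximal ideals of a polynomial algebra over $\C$ in at most countably many variables are given by complex values of the variables. To prove Theorem \ref{main}, it therefore suffices to show that the listed operators are algebraically independent and generate an algebra which controls $V$.

\subsection{A criterion}

Consider the graded subspace
$$\fa=\{y\in\fb\mid\eta([x,y])=0\text{ for all }x\in\n_+\}.$$
If $A$ is symmetrizable, then $\eta=(\Lambda|\cdot)$ for a unique $\Lambda\in\g_{-1}$. Since $\eta([x,y])=(x|[y,\Lambda])$ and $[y,\Lambda]\in\n_-$, in this case
\begin{equation}\label{centralizer}
\fa=\{y\in\fb\mid[\Lambda,y]=0\}.
\end{equation}
The \emph{linear term} of an element of $R=S(\fb)$ is its component in $\fb$.

\begin{proposition}\label{criterion}
Let $(z_\iota)$ be a family of commuting endomorphisms of $V$. Suppose that $z_\iota w\in V_{\le m_\iota}$ has class $p_\iota\in R_{m_\iota}$, and that the linear terms of the $p_\iota$ form a basis of $\fa$. Then the $z_\iota$ are algebraically independent, and $Z=\C[z_\iota]$ controls $V$.
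\end{proposition}

\begin{proof}
Choose a graded complement $\fq$ to $\fa$ in $\fb$. Consider the graded algebra endomorphism of $R$ which fixes $\fq$ and sends the linear term of $p_\iota$ to $p_\iota$. It is surjective by induction on the degree, hence bijective. So $R=\C[p_\iota]\otimes S(\fq)$, and the $p_\iota$ are algebraically independent.

Let $b$ run over the monomials in a homogeneous basis of $\fq$, and choose lifts $\tilde b\in V_{\le\deg b}$ with $\tilde1=w$. Since $z_\iota$ commutes with $\g$, it induces multiplication by $p_\iota$ on $R$. Hence the vectors
\begin{equation}\label{basis}
\Big(\prod z_\iota^{k_\iota}\Big)\tilde b,\qquad \sum k_\iota m_\iota+\deg b\le m,
\end{equation}
form a basis of $V_{\le m}$. This proves algebraic independence, and shows that the $\tilde b$ form a $Z$-basis of $V$.

As $z_\iota w$ is a Whittaker vector, $D_xp_\iota=0$. So $D_x$ induces a derivation $\bar D_x$ of $R/(p_\iota)\cong S(\fq)$, and
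\begin{equation}\label{lowest}
\bar D_xy\in\eta([x,y])+\fq S(\fq)\qquad(y\in\fq).
\end{equation}

Let $v=\sum\tilde b\otimes u_b$ be a nonzero Whittaker vector in $V\otimes_ZM$. Let $m$ be the largest degree of a $b$ with $u_b\ne0$, and put
$$q=\sum_{\deg b=m}b\otimes u_b\in S(\fq)\otimes M.$$
For $x\in\g_j$ with $j\ge1$, expand each $(x-\eta(x))\tilde b$ in the basis \eqref{basis}. The coefficients in $(x-\eta(x))v=0$ of the lifts of degree $m-j$ give $\bar D_xq=0$.

Suppose that $m>0$. Let $q'$ be the nonzero component of $q$ of least \emph{ordinary} polynomial degree. This degree is positive. By \eqref{lowest}, $\partial_xq'=0$, where $\partial_x$ is the derivation with constant coefficients $\partial_xy=\eta([x,y])$. Since $\fq\cap\fa=0$ and the graded components of $\fq$ are finite-dimensional, every partial derivative is of the form $\partial_x$. Thus $q'=0$, a contradiction. Hence $m=0$ and $v\in w\otimes M$.
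\end{proof}

\subsection{The Harish-Chandra projection}

Let $X=\{\lambda\in\h^*\mid\lambda|_\fc=\kappa\}$. This is an affine space with direction $\sum\C\alpha_i$. By the PBW theorem,
$$\tV=U(\n_-)\otimes\C[X],\qquad \hV=U(\n_-)\otimes\C[X]',$$
where $\C[X]'$ consists of the functions that depend only on $\lambda|_{\h'}$. Let $\pi:\tV\to\C[X]$ be the projection along $\n_-\tV$. For $y\in U(\n_-)$ and $q\in\C[X]$ we have
\begin{equation}\label{action}
(e_i-\eta(e_i))\,yqw=[e_i,y]qw+\eta(e_i)\,y\big(q(\,\cdot-\alpha_i)-q\big)w.
\end{equation}

\begin{lemma}\label{invariant}
If $\eta$ is non-degenerate and $v\in\Wh(\tV)$, then $\pi(v)$ is invariant under the dot action of $W$.
\end{lemma}

\begin{proof}
Fix $i$, and let $\fu_-$ be the sum of the negative root spaces other than $\C f_i$. Then
$$\tV/\fu_-\tV=\bigoplus_kf_i^k\,\C[X]w$$
is a module over $\fl=\C f_i+\h+\C e_i$. Write the image of $v$ as $\sum_{k\le n}f_i^kq_kw$. Taking the coefficient of $f_i^n$ in \eqref{action}, we see that $q_n$ is constant along $\alpha_i$. So the action of $q_n$ commutes with $\fl$.

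The element $C=(h_i+1)^2+4f_ie_i$ also commutes with $\fl$. Subtracting the $\fl$-Whittaker vector $(4\eta(e_i))^{-n}q_nC^nw$ lowers $n$. By induction, the image of $v$ is $\sum_k q_k'C^kw$ with all $q_k'$ constant along $\alpha_i$. Thus
$$\pi(v)(\lambda)=\sum_k q_k'(\lambda)(\lambda(h_i)+1)^{2k},$$
which is invariant under the dot action of $s_i$.
\end{proof}

\begin{lemma}\label{singular}
Suppose that $0\neq v\in\Wh(\tV)$ and $\pi(v)=0$. Then there are $\beta\ne0$ and a nonzero polynomial map $u:X\to U(\n_-)_{-\beta}$ such that $\n_+u(\lambda)v_\lambda=0$ in $M(\lambda)$ for all $\lambda\in X$.
\end{lemma}

\begin{proof}
Write $v=\sum u_\beta$ with $u_\beta\in U(\n_-)_{-\beta}\otimes\C[X]$. Let $u=u_\beta$ be a nonzero component with $\beta$ of least height. Then $\beta\ne0$. By \eqref{action} and minimality, the component of $(e_i-\eta(e_i))v$ indexed by $\beta-\alpha_i$ is the map $\lambda\mapsto e_iu(\lambda)v_\lambda$. So this map vanishes.
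\end{proof}

\section{Whittaker modules for symmetrizable algebras of indefinite type}

In this section $A$ is symmetrizable of indefinite type, and $\eta$ is non-degenerate. The next lemma is a standard kind of application of positivity; see \cite{Ma} for related results on brackets in $\tg$.

\begin{lemma}\label{cent}
We have $\fa=\C\Lambda$.
\end{lemma}

\begin{proof}
By (K2) for $A^T$, there is $H=\sum u_ih_i$ with all $u_i>0$ and all $\alpha_j(H)<0$. After an automorphism rescaling the Chevalley generators, we may assume that $\Lambda=\sum\sqrt{u_i}f_i$. Put $E=\sum\sqrt{u_i}e_i$, so that $[E,\Lambda]=H$.

We apply \eqref{centralizer} in each degree. The centralizer of $\Lambda$ in $\h$ is $\fc$. Its centralizer in $\g_{-1}$ is $\C\Lambda$, because the Dynkin diagram is connected and $[f_i,f_j]\ne0$ for adjacent $i,j$. Finally, let $0\ne y\in\g_{-j}$ with $j\ge2$. Then $[E,y]\in\n_-$, and (K3) gives
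$$\|[\Lambda,y]\|^2=\|[E,y]\|^2+\langle[H,y],y\rangle>0,$$
since the eigenvalues of $\ad H$ on $\n_-$ are positive.
\end{proof}

\begin{theorem}\label{indef}
The polynomial algebra $\C[\Omega]$ controls $\tV$. If $\kappa$ is critical, it also controls $\hV$. If $\kappa$ is noncritical, then $\Wh(\hV)=\C w$.
\end{theorem}

\begin{proof}
We have $\Omega w=\omega w+2\Lambda w\in\tV_{\le2}$, and its class in $R_2$ has linear term $2\Lambda$. So Proposition \ref{criterion} and Lemma \ref{cent} give the first claim.

If $\kappa$ is critical, then $\omega|_X\in\C[X]'$ by \eqref{shift}. Hence $\Omega$ preserves $\hV$, and the same argument applies to $\hV$.

Let $\kappa$ be noncritical and $v\in\Wh(\hV)$. By the first claim, $v=g(\Omega)w$ for a polynomial $g$. Then $g(\omega)|_X=\pi(v)\in\C[X]'$. By \eqref{shift}, this forces $g$ to be constant.
\end{proof}

\section{Whittaker modules for affine algebras with noncritical level}

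Let $A$ be affine, with null root $\delta$, and let $\kappa$ be noncritical. Here $\nu(\fc)=\C\delta$. By \eqref{shift}, on restricted modules of level $\kappa$ we have
\begin{equation}\label{sugawara}
\Omega=b\,d+\Omega',\qquad b\in\C^*,
\end{equation}
where $\Omega'$ is a locally finite sum of elements of $U(\hg)$.

\begin{theorem}\label{noncrit}
If $\eta$ is non-degenerate, then $\Wh(\hV)=\C w$, and the polynomial algebra $\C[\Omega]$ controls $\tV$.
\end{theorem}

\begin{proof}
Let $v\in\Wh(\hV)$. By Lemma \ref{invariant}, $\pi(v)$ is a polynomial on $X/\C\delta$ invariant under the dot action. The group $W$ contains translations $t_\gamma$, where $\gamma$ runs over a lattice spanning $\sum\C\alpha_i$ modulo $\C\delta$, and
$$t_\gamma\cdot\lambda\equiv\lambda+(\lambda+\rho)(K)\gamma\pmod{\C\delta};$$
see \cite[\S6.5]{K}. Since $(\lambda+\rho)(K)$ is a nonzero constant on $X$, the polynomial $\pi(v)$ is constant.

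Suppose that $v-\pi(v)w\ne0$, and apply Lemma \ref{singular} to this vector. Comparing eigenvalues of $\Omega$ gives $2(\lambda+\rho|\beta)=(\beta|\beta)$ whenever $u(\lambda)\neq0$, and hence on all of $X$. Then $\beta$ is orthogonal to all $\alpha_i$, so it is a nonzero multiple of $\delta$. It follows that $(\lambda+\rho|\delta)=0$, which contradicts the assumption on $\kappa$. Thus $v\in\C w$.

By \eqref{sugawara}, $\tV=\bigoplus_kd^k\hV=\bigoplus_k\Omega^k\hV\cong\hV\otimes\C[\Omega]$. So $\tV\otimes_{\C[\Omega]}M\cong\hV\otimes M$ as a $\hg$-module, and the second claim follows from the first.
\end{proof}

\section{Whittaker modules for non-symmetrizable algebras}

\subsection{Unitarity}

Folding a finite simply-laced diagram is a classical way to obtain symmetrizable algebras; see \cite[\S7.9]{K} and \cite{Lu}. If infinite trees are allowed, every generalized Cartan matrix arises by folding.

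\begin{theorem}\label{unitary}
Let $A$ be any indecomposable generalized Cartan matrix, and let $\gamma\in\h^*$ satisfy $\gamma(h_i)\in\Z_{\ge0}$ for all $i$. Then $L(\gamma)$ is unitarizable.
\end{theorem}

\begin{proof}
We first construct a locally finite tree $\Gamma$, with vertices colored by $I$, such that adjacent vertices have different colors and
\begin{equation}\label{tree}
\text{each vertex of color $j$ has exactly $-a_{ij}$ neighbors of color $i$, for $i\ne j$.}
\end{equation}
Start with one vertex, and repeatedly attach to each vertex the neighbors it lacks. A new vertex of color $i$, attached to one of color $j$, is allowed this first neighbor because $a_{ij}\ne0$ implies $a_{ji}\ne0$. So the construction never fails. Every color occurs, and we choose a vertex $x_i$ of each color $i$.

Let $E_x,F_x,H_x$ ($x\in\Gamma$) be the Chevalley generators for the simply-laced diagram $\Gamma$. Let $L$ be the simple highest weight module with highest vector $v$, where $H_{x_i}v=\gamma(h_i)v$ and $H_xv=0$ for all other $x$. It is the increasing union of the corresponding simple modules for finite subtrees. By (K3) it has a positive definite Hermitian form for which $E_x$ is adjoint to $F_x$ and the grading by the root lattice is orthogonal.

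Each vector $F_{y_1}\cdots F_{y_k}v$ is killed by $E_x,F_x,H_x$ unless $x$ is one of the $x_i$, one of the $y_l$, or a neighbor of some $y_l$. Hence the sums over the vertices of color $i$,
$$e_i=\sum E_x,\qquad f_i=\sum F_x,\qquad h_i=\sum H_x,$$
are well-defined operators on $L$, and $e_i$ is adjoint to $f_i$. By \eqref{tree},
$$[e_i,f_j]=\delta_{ij}h_i,\quad[h_i,h_j]=0,\quad[h_i,e_j]=a_{ij}e_j,\quad[h_i,f_j]=-a_{ij}f_j.$$

Let $L'_\beta$ be the span of the vectors $f_{i_1}\cdots f_{i_k}v$ with $\sum\alpha_{i_l}=\beta$. These spaces are mutually orthogonal. Let $\h$ act on $L'_\beta$ by $\gamma-\beta$; this agrees with the operators $h_i$. Then $L'=\bigoplus L'_\beta$ is a highest weight module over the auxiliary Lie algebra of \cite[\S1.2]{K}, of which $\tg$ is a quotient.

A nonzero submodule of $L'$ contains a nonzero vector killed by all $e_i$. This vector is orthogonal to $\sum f_iL'$, so it is a multiple of $v$. Thus $L'$ is simple. The auxiliary algebra has only one simple module of highest weight $\gamma$, so $L'\cong L(\gamma)$.
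\end{proof}

\begin{corollary}\label{pairing}
If $\gamma(h_i)\in\Z_{>0}$ for all $i$, then the pairing $\gamma([x,y])$ between the root spaces $\g_\alpha$ and $\g_{-\alpha}$ is nondegenerate for every $\alpha>0$.
\end{corollary}

\begin{proof}
We claim that no nonzero root vector $y\in\n_-$ kills $v_\gamma\in L(\gamma)$. Otherwise take one of least height. Its height is at least $2$, because $f_iv_\gamma\ne0$. The elements $[e_i,y]\in\n_-$ also kill $v_\gamma$, so they vanish. This contradicts (K1).

Now let $0\ne y\in\g_{-\alpha}$, and let $y^*\in\g_\alpha$ be its adjoint. Then $\gamma([y^*,y])\|v_\gamma\|^2=\|yv_\gamma\|^2>0$.
\end{proof}

\subsection{Simplicity of the universal modules}

We use the following theorem of Zhao and Jin \cite{ZJ}: if $A$ is indecomposable and not symmetrizable, then every $W$-invariant polynomial function on the span of the simple coroots is constant. Applied to $A^T$, it gives the same statement for $\sum\C\alpha_i$.

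\begin{theorem}\label{nonsym}
If $A$ is not symmetrizable and $\eta$ is non-degenerate, then $\Wh(\tV)=\Wh(\hV)=\C w$.
\end{theorem}

\begin{proof}
Let $v\in\Wh(\tV)$. By Lemma \ref{invariant}, the top homogeneous part of $\pi(v)$ is a $W$-invariant polynomial on $\sum\C\alpha_i$. So $\pi(v)$ is constant. Suppose that $v-\pi(v)w\neq0$. Take $\beta$ and $u$ from Lemma \ref{singular}, and choose $\lambda_0\in X$ with $u(\lambda_0)\ne0$.

By (K2) there is $\gamma\in\sum\Z\alpha_i$ with all $\gamma(h_i)>0$. The line $\lambda_0+\tau\gamma$ lies in $X$. Restricting $u$ to it gives a nonzero vector in $U(\n_-)_{-\beta}[\tau]$. This vector is killed by $\n_+$ in the Verma module $U(\n_-)[\tau]$ over $\C[\tau]$ of highest weight $\lambda_0+\tau\gamma$.

We now argue as for the leading term of the Shapovalov determinant. Filter this Verma module by $\deg\n_-=1$ and $\deg\tau=2$. The associated graded space is $S(\n_-)[\tau]$. For $x\in\g_\alpha$ with $\alpha>0$, let $\partial'_x$ be the derivation which sends $y\in\g_{-\alpha}$ to $\gamma([x,y])$ and kills $\tau$ and the other root spaces.

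Then $x$ raises the degree by at most $1$ and induces $\tau\partial'_x$. This follows by induction from $xyv'=yxv'+[x,y]v'$, where $y\in\n_-$ is a root vector and $v'$ has degree at most $m$. Indeed, if $[x,y]\in\n_\pm$, then $[x,y]v'$ has degree at most $m+1$. If $[x,y]\in\h$, then $[x,y]v'$ equals $\tau\gamma([x,y])v'$ up to terms of degree at most $m$.

By Corollary \ref{pairing}, the $\partial'_x$ include all partial derivatives on $S(\n_-)$. So the symbol of our vector lies in $\C[\tau]$. This is impossible, because it has weight $-\beta\neq0$. Thus $\Wh(\tV)=\C w$, and the claim for $\hV\subset\tV$ follows.
\end{proof}

\section{Whittaker modules for affine algebras at the critical level}

In this section $A$ is affine, $\kappa$ is critical, and $\eta(e_i)\neq0$ for all $i\ne0$. As in \cite{ALZ,CGLW,GL}, the endomorphisms come from Segal-Sugawara operators, but we need only their symbols. In untwisted type, the action of these operators on a closely related module is described by opers in \cite[\S2]{Zh}.

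Scale the invariant form so that $(xt^m|yt^n)=\delta_{m+n,0}(x|y)$. Then
$$\Lambda=\Lambda(t)=f+aF_0t^{-1},$$
where $f\in\s_{\bar0}$ has height $-1$ and is principal nilpotent in $\s$. We have $a\ne0$ if and only if $\eta(e_0)\neq0$. Complete $f$ to an $\mathfrak{sl}_2$-triple with $e$ of height $1$. By uniqueness $e$ is $\sigma$-invariant, so it is a combination of the $e_i$ with $i\ne0$. Therefore $F_0$ lies in the centralizer $\s^e$.

We use the following results of Kostant \cite{Ko1}. The map $(P_1,\dots,P_\ell):f+\s^e\to\C^\ell$ is an isomorphism. For every $x\in f+\s^e$, the gradients $\nabla P_j(x)$ form a basis of the centralizer of $x$.

Put $G_j=\nabla P_j(\Lambda(t))\in\s[t^{-1}]$.

\begin{lemma}\label{gradients}
The elements $t^nG_j$ with $n\le0$ and $n\equiv\epsilon_j\pmod r$ form a basis of $\fa$ for $\g=\hg$.
\end{lemma}

\begin{proof}
For every complex value of $t^{-1}$, the point $\Lambda(t)$ lies in $f+\s^e$. By Kostant's theorem and Cramer's rule, the $G_j$ form a $\C[t^{-1}]$-basis of the centralizer of $\Lambda$ in $\s[t^{-1}]$.

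Since $\Lambda$ has principal degree $-1$ and $P_j$ has height $0$, the element $G_j$ has principal degree $1-\Delta_j<0$. Now grade $\s[t,t^{-1}]$ by $\Z/r\Z$, giving $\s_{\bar m}t^n$ the class $m-n$. The component of class $0$ is $\hg/\fc$, and it contains $\Lambda$. So $t^nG_j$ has class $\epsilon_j-n$. As $\fb\subset\s[t^{-1}]$, the lemma follows from \eqref{centralizer}.
\end{proof}

For $x\in\s_{\bar m}$ homogeneous for height, put $\bar x(\zeta)=\sum_{n\equiv m}\overline{xt^n}\,\zeta^{-n}\in R((\zeta))$. Extend this to an algebra homomorphism $S(\s)\to R((\zeta))$, written $P\mapsto\bar P(\zeta)$.

\begin{lemma}\label{symbol}
Let $n\equiv\epsilon_j$. Then $S_j[n]w\in\hV_{\le\Delta_j-n\cox}$, and its class $p_{j,n}\in R_{\Delta_j-n\cox}$ is the coefficient of $\zeta^{-n}$ in $\bar P_j(\zeta)$. If $n\le0$, the linear term of $p_{j,n}$ is $t^nG_j$.
\end{lemma}

\begin{proof}
Let $v=x^1_{(-k_1)}\cdots x^p_{(-k_p)}\mathbf 1$ be a monomial of total height $q$. Induction on $(p,k_1)$, using \eqref{borcherds} and Lemma \ref{filt}(a), gives
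$$v[n]\,\hV_{\le m}\subset\hV_{\le m+p-q-n\cox}.$$
For $k=1$, the right side of \eqref{borcherds} is a normally ordered product, and the terms on the left with $i>0$ involve shorter monomials. So if all $k_l=1$, induction on $p$ shows that $v[n]$ induces multiplication by the coefficient of $\zeta^{-n}$ in $\prod_l\bar x^l(\zeta)$.

The vector $S_j$ has height $0$. It is the sum of $P_j(x_{(-1)})\mathbf 1$, with the factors in any order, and a combination of monomials of length less than $\Delta_j$. This proves the first assertion.

Under the augmentation $R\to\C$, the series $\bar x(\zeta)$ becomes $(\Lambda(\zeta)|x)$. Let $(x_b)$ be a homogeneous basis of $\s$. By Taylor's formula, the linear term of $\bar P_j(\zeta)$ is
$$\sum_b\frac{\partial P_j}{\partial x_b}(\Lambda(\zeta))\sum_{m:\ x_bt^m\in\fb}(x_bt^m)\,\zeta^{-m}.$$
The coefficient of $\zeta^{-n}$ here is the component of $t^nG_j$ in $\fb$. For $n\le0$, this is all of $t^nG_j$.
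\end{proof}

\begin{theorem}\label{crit}
The operators $S_j[n]$ with $n\le0$ and $n\equiv\epsilon_j$ are algebraically independent on $\hV$, and the algebra $Z$ they generate controls $\hV$. If $\eta(e_0)\ne0$, then $1\otimes Z$ controls $\tV=\C[d]\otimes\hV$.
\end{theorem}

\begin{proof}
The first assertion follows from Proposition \ref{criterion} and Lemmas \ref{gradients} and \ref{symbol}.

For the second we use an operator that shifts $d$, as in \cite[Section 7]{ALZ}. The differential of $(P_1,\dots,P_\ell)$ at $f$ is injective on $\s^e$, so some $P_k$ has nonzero derivative at $f$ in the direction $F_0$. As $a\neq0$, the coefficient of $\zeta^{-1}$ in $P_k(\Lambda(\zeta))$ is nonzero. Hence $\epsilon_k\equiv1$, and $p_{k,1}\in R_{\Delta_k-\cox}$ has a nonzero constant term. This forces $\Delta_k=\cox$, so $S_k[1]w$ is a nonzero multiple of $w$. Let $T$ be the multiple of $S_k[1]$ that acts as the identity on $\hV$.

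For a $Z$-module $M$ we have $\tV\otimes_ZM=\C[d]\otimes(\hV\otimes_ZM)$. Since $[d,T]=T$, on this module
$$T(g(d)\otimes v)=g(d-1)\otimes v.$$
A Whittaker vector generates a quotient of $\hV$ under $\hg$, so it is fixed by $T$. It therefore lies in $1\otimes(\hV\otimes_ZM)$, and hence in $w\otimes M$. Freeness of $\tV$ follows from that of $\hV$.
\end{proof}

\begin{remark}
In view of Proposition \ref{control}, the proof of Theorem \ref{main} is complete. Part (i) is Theorem \ref{nonsym}. Parts (ii) and (iii) follow from Theorems \ref{indef} and \ref{noncrit}. Theorem \ref{crit} gives part (iv), and also Theorem \ref{second}(a).
\end{remark}

\begin{remark}\label{decomp}
In finite type, the center of $U(\g)$ controls $V$ for non-degenerate $\eta$ \cite{Ko3}. This also follows from Proposition \ref{criterion}, the linear terms being $\nabla P_j(\Lambda)$. If $Z_1$ controls $V_1$ and $Z_2$ controls $V_2$, then $Z_1\otimes Z_2$ controls $V_1\otimes V_2$, as one sees by taking Whittaker vectors one factor at a time. So the classification extends to every generalized Cartan matrix.
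\end{remark}

\section{Degenerate Whittaker modules with noncritical level}\label{degenerate}

Let $A$ be affine, $\kappa$ noncritical, and $J=\{i\mid\eta(e_i)\ne0\}\neq I$. Let $\tg=\fu_-\oplus\fl\oplus\fu_+$ be the parabolic decomposition defined by $J$. The algebra $\fl\supset\h$ is finite-dimensional and reductive, with Weyl group $W_J$. We identify the center $B$ of $U(\fl)$ with the invariants in $\C[\h^*]$ of the dot action of $W_J$.

We use two results of Kostant.
\begin{itemize}
\item An $\fl$-module generated by a non-degenerate Whittaker vector is determined by the annihilator $\fp\subset B$ of that vector. It is free over $B/\fp$, and it is simple if $\fp$ is maximal \cite{Ko3}. Let $Y(\lambda)$ be the simple module attached to $W_J\cdot\lambda$.
\item If $E$ is a finite-dimensional weight module over $\fl$ and $z\in B$, then $\prod_\mu(z-z(\lambda+\mu))$ kills $E\otimes Y(\lambda)$. Here $\mu$ runs over the weights of $E$, with multiplicity \cite{Ko2}.
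\end{itemize}

Following \cite{Mc,MS}, let $\fu_+$ act on $Y(\lambda)$ by zero, and put
$$M(\eta,\lambda)=U(\tg)\otimes_{U(\fl+\fu_+)}Y(\lambda).$$
Choose $\xi\in\h$ with $\alpha_i(\xi)=0$ for $i\in J$ and $\alpha_i(\xi)=1$ otherwise. It acts semisimply on $M(\eta,\lambda)$, with top eigenspace $Y(\lambda)$. So $M(\eta,\lambda)$ has a unique simple quotient $L(\eta,\lambda)$, and $L(\eta,\lambda)\cong L(\eta,\lambda')$ if and only if $\lambda'\in W_J\cdot\lambda$.

It remains to show that there are no other simple modules. The point is that $B$ is not assumed to act locally finitely.

\begin{proof}[Proof of Theorem \ref{second}(b)]
Let $N$ be a simple Whittaker $\tg$-module of type $\eta$ and level $\kappa$. The space $\Wh(N)$ is killed by $\fu_+$ and is stable under the noetherian algebra $B$. Choose $v\in\Wh(N)$ whose annihilator $\fp\subset B$ is prime. The zero set of $\fp$ in $\h^*$ is $W_J\cdot C$ for an irreducible closed subset $C\subset X$. Since $\Omega$ is scalar on $N$ and acts on $v$ as $\omega\in B$, the function $\omega$ is constant on $C$.

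Put $Y=U(\fl)v$, so that $N=Y+\fu_-N$. We claim that this sum is direct. Otherwise there is a nonzero $y\in Y\cap EY$, for some finite-dimensional $\ad\fl$-submodule $E\subset\fu_-U(\fu_-)$. All weights $\mu$ of $E$ satisfy $\mu(\xi)<0$.

By freeness, $E\otimes Y$ embeds in $\prod_{\lambda\in C}E\otimes Y(\lambda)$. So if $z\in B$ vanishes on all the sets $C+\mu$, then $z^{\dim E}y=0$. Since $Y$ is free over the domain $B/\fp$, this gives $z\in\fp$. Hence $C\subset\bigcup_\mu(W_J\cdot C+\mu)$. By irreducibility and dimension, $C=g\cdot C+\mu$ for some $g\in W_J$ and some weight $\mu$ of $E$.

Let $k$ be the order of $g$. Iterating, we get $C=C+\gamma$, where $\gamma=\sum_{l=0}^{k-1}g^l\mu$ lies in the root lattice and $\gamma(\xi)=k\mu(\xi)\ne0$. As $\omega$ is constant on $C$, we obtain
$$(\gamma|\gamma)=0,\qquad(\lambda+\rho|\gamma)=0\quad(\lambda\in C).$$
So $\gamma$ is a nonzero multiple of $\delta$, and $\kappa$ is critical. This contradiction proves the claim.

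A proper $\fl$-submodule $Y'\subset Y$ generates a $\tg$-submodule contained in $Y'+\fu_-N\neq N$. Hence $Y'=0$. Thus $Y\cong Y(\lambda)$ for some $\lambda\in X$, and $N\cong L(\eta,\lambda)$.

Finally, by \eqref{sugawara}, restriction identifies the restricted $\tg$-modules of level $\kappa$ on which $\Omega=0$ with the restricted $\hg$-modules of level $\kappa$. The inverse is the Sugawara construction $d=-\Omega'/b$. Since $\Omega$ acts on $L(\eta,\lambda)$ by $\omega(\lambda)$, the statement for $\hg$ follows.
\end{proof}

\end{document}
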